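# A first-order transition for the Potts model on the Penrose tiling

Claude

*Autonomous unpublished manuscript*

**Abstract.** The planar $q$-state Potts model has a first-order transition at large $q$ on the square lattice, and loses it under arbitrarily weak quenched randomness. We show that the transition survives on the Penrose tiling. For all large $q$, the random-cluster and Potts models on any Penrose rhombus tiling have a single transition point, at which ordered and disordered phases coexist and both the energy and the magnetization jump. This point satisfies
$$e^{\beta_c}-1=\sqrt q-\tfrac12(5-2\sqrt5)+O(q^{-1/2}).$$
The proof has two ingredients: i) a loop representation in which the angles of the tiles cancel the fluctuations of the vertex degrees exactly, and ii) a bound of the order of the perimeter on the fluctuations of every local quantity that is invariant under rotations and reflections.

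## 1 Introduction

Phase coexistence is a delicate matter in an inhomogeneous medium. When two phases are not related by a symmetry, the local environment favors sometimes one and sometimes the other. Coexistence requires that the accumulated preference of a region never outweigh the cost of an interface around it. In a periodic medium this can be arranged by tuning one parameter. In a two-dimensional random medium it cannot, by the theorem of Aizenman and Wehr [2]. This paper concerns the intermediate case of a quasicrystal, and the standard example of asymmetric coexistence, the $q$-state Potts model.

On the square lattice the transition was shown to be discontinuous for large $q$ in [14, 16], and for all $q>4$ in [5], with a short proof in [20]. The latter result extends to periodic isoradial graphs with couplings adapted to the geometry [6]. These works use periodicity or the star-triangle relation. Neither is available for equal couplings on the Penrose graph, whose degrees range aperiodically from three to seven.

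For aperiodic media there is Luck's heuristic criterion [17], which compares geometric fluctuations with thermal ones. Its bearing on first-order transitions has been studied in layered Potts models [4, 23], and Potts models on quasicrystals have been simulated since [24]. On the rigorous side, Pirogov–Sinai theory was extended to a class of smooth quasiperiodic interactions on $\mathbb Z^d$ in [15]. The local patterns of a Penrose tiling are discontinuous functions of the quasiperiodic phase and are not of that kind. The outcome is not a foregone conclusion: the hard-core gas on this same bipartite graph fails to have the expected coexistence of even and odd phases [18]. We know of no earlier proof of a first-order transition for the Potts model with equal couplings on a Penrose tiling.

Our result is for large $q$, with a threshold that we do not try to optimize. We do not reach the whole range $q>4$, in which one may expect it to hold.

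### 1.1 The model

By a *rhombus tiling* we mean an edge-to-edge tiling of the plane by rhombi of unit side, of finitely many shapes. Its vertices and sides form a bipartite graph $G=(V,E)$. The Penrose tilings are those built from the rhombi with acute angles $\pi/5$ and $2\pi/5$ under Penrose's matching rules [9, §10.3].

A configuration $\omega\in\{0,1\}^E$ is identified with its set of open edges. Let $p\in(0,1)$ and $q\ge1$. For finite $\Lambda\subset E$ and $b\in\{0,1\}$, the random-cluster measure $\phi^b_\Lambda$ is carried by the configurations equal to $b$ outside $\Lambda$, with weights
$$\Big(\frac p{1-p}\Big)^{|\omega\cap\Lambda|}q^{k(\omega)} ,\tag{1.1}$$
where $k(\omega)$ counts the clusters meeting $\Lambda$. As $\Lambda\uparrow E$ these measures converge to the free and wired measures $\phi^0$ and $\phi^1$. We use the following standard facts [8]: the domain Markov property, monotonicity in $p$ and in the boundary condition, planar duality, and the Edwards–Sokal coupling with the Potts model at $p=1-e^{-\beta}$.

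### 1.2 Coexistence on the Penrose tiling

**Theorem 1.1.** *There are $q_0<\infty$ and $c>0$ such that for each $q\ge q_0$ there is $p_c=p_c(q)$, the same for all Penrose tilings, with the following properties.*

1. *At $p=p_c$, for every vertex $x$, edge $e$ and $R\ge1$,*
$$\phi^0[x\text{ is connected to distance }R]\le q^{-cR},\qquad \phi^0[e\text{ is open}]\le q^{-c},$$
$$\phi^1[x\leftrightarrow\infty]\ge1-q^{-c},\qquad \phi^1[e\text{ is open}]\ge 1-q^{-c}.$$
2. *For $p\ne p_c$ one has $\phi^0=\phi^1$. This measure has an infinite cluster if $p>p_c$, and none if $p<p_c$.*
3. *As $q\to\infty$,*
$$\frac{p_c}{1-p_c}=\sqrt q-\rho+O(q^{-1/2}),\tag{1.2}$$
*where $\rho=\frac12(5-2\sqrt5)$ is the number of vertices of degree three per edge.*

For integer $q$, the Edwards–Sokal coupling and monotonicity in $p$ turn this into the following statement.

**Corollary 1.2.** *Let $q\ge q_0$ be an integer and $\beta_c=-\log(1-p_c)$. The Potts model on a Penrose tiling has a unique Gibbs state for $\beta<\beta_c$. At $\beta_c$, a disordered state with exponentially decaying spin correlations coexists with $q$ ordered states. Across $\beta_c$ the probability that two neighboring spins agree jumps from at most $q^{-1}+q^{-c}$ to at least $1-q^{-c}$, and the spontaneous magnetization is discontinuous.*

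### 1.3 Balanced tilings

We now isolate the property of the Penrose tiling that is responsible for this.

Two edges are *adjacent* if they share a vertex or lie on a common tile. Unless stated otherwise, connectedness of sets of edges and $\operatorname{dist}$ refer to this relation. For $\Lambda\subset E$, let $\partial\Lambda$ be the set of edges of $\Lambda$ that are adjacent to an edge outside $\Lambda$.

For $r\ge1$, call $f:E\to\mathbb R$ *$r$-local* if $f(e)$ depends only on the congruence class of the pair formed by $e$ and the patch of tiles within Euclidean distance $r$ of it. Congruences include rotations and reflections.

A rhombus tiling is *balanced* if there are constants $C_1$ and $a$ such that every $r$-local $f$ has a mean $\bar f$ with
$$\Big|\sum_{e\in\Lambda}f(e)-\bar f\,|\Lambda|\Big|\ \le\ C_1\,r^{a}\,\|f\|_\infty\,|\partial\Lambda|\qquad\text{for all finite }\Lambda\subset E.\tag{1.3}$$
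The mean is then the limit of the averages of $f$ over large discs. In particular it is linear in $f$, and $|\bar f|\le\|f\|_\infty$.

**Theorem 1.3.** *The three assertions of Theorem 1.1 hold on every balanced rhombus tiling, with constants depending on the tiling and with $\rho$ its number of degree-three vertices per edge. The value $p_c$ depends on the tiling only through the means of local functions.*

**Proposition 1.4.** *Penrose tilings are balanced, with $a=2$. The mean of a local function is the same in all of them.*

In a Penrose tiling the fraction of vertices of degree three is $5-2\sqrt5$ [10], and there are two edges per vertex. Theorem 1.1 therefore follows from these two statements.

Section 2 derives a Peierls estimate that is valid on any rhombus tiling. Proposition 1.4 is proved in Section 3, and Theorem 1.3 in Sections 4 and 5. The letters $C,c$ denote positive constants that depend only on the tiling.

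## 2 The loop representation and its contours

### 2.1 Loops weighted by angles

Write
$$n=\sqrt q,\qquad \frac p{1-p}=n\,e^{t}.$$
A *corner* is a pair $s=(x,F)$, where $x$ is a vertex of the tile $F$. Let $w(s)$ be the angle of $F$ at $x$ divided by $2\pi$, and let $w_0>0$ be the least value of $w$. The corners at a vertex have total weight one, and so do the corners of a tile.

Each corner belongs to two edges. An edge $e=xy$ between the tiles $F$ and $F'$ has four corners, which a configuration pairs as follows:

- if $e$ is open, $(x,F)$ with $(y,F)$, and $(x,F')$ with $(y,F')$;
- if $e$ is closed, $(x,F)$ with $(x,F')$, and $(y,F)$ with $(y,F')$.

This partitions the corners into the usual loops, which separate clusters from dual clusters. All our configurations are constant outside a finite set, so all loops are finite.

A loop is *trivial* if it consists of the corners at one vertex, or of the corners of one tile. The edges of a trivial loop are all in the same state. For a loop $\gamma$ with $|\gamma|$ corners, set
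$$m(\gamma)=\sum_{s\in\gamma}w(s).$$
Trivial loops have $m=1$.

Opening an edge between two different clusters merges two loops and multiplies (1.1) by $e^t/n$. Opening any other edge splits a loop and multiplies (1.1) by $e^tn$. Neither operation changes the total of $m$ over the loops involved. Hence (1.1) is proportional to
$$e^{t|\omega\cap\Lambda|}\prod_{\gamma\ \text{nontrivial}}n^{-(m(\gamma)-1)} .\tag{2.1}$$
In this form the vertex degrees have disappeared from the weights of both constant configurations. The use of turning angles to distribute loop weights goes back to Baxter, Kelland and Wu [3].

We need one standard fact about rhombus tilings [12]. Each tile lies on two *tracks*, which are bi-infinite chains of tiles joined along parallel sides, and two tracks cross at most once. A track that meets the inside of a cycle of $G$ crosses at least two of its edges, and each edge is crossed by only one track. Therefore:
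$$\text{a 4-cycle encloses one tile, and a 6-cycle encloses at most three.}\tag{2.2}$$

**Lemma 2.1.** *Let $\gamma$ be a loop, and let $P$ be the length of the closed walk of open edges that it follows. Then*
$$m(\gamma)=\tfrac12P\pm1,\tag{2.3}$$
*with the plus sign exactly when the adjacent cluster lies inside $\gamma$. If $\gamma$ is nontrivial, $m(\gamma)$ is an integer and $m(\gamma)\ge2$.*

*Proof.* If $P=0$, the loop surrounds an isolated vertex and (2.3) holds. Otherwise, orient $\gamma$ with its cluster on the left. At each visit to a vertex the loop passes through consecutive corners, of total angle $\alpha$ say, and the walk turns left by $\alpha-\pi$. The loop is a simple closed curve, so its total turning $2\pi m(\gamma)-\pi P$ is $\pm2\pi$. This is (2.3).

Since $G$ is bipartite, $P$ is even, and $m(\gamma)$ is a positive integer. Suppose it equals one. With the plus sign, $P=0$. With the minus sign, $P=4$, and the loop runs inside a 4-cycle, which bounds a single tile by (2.2). In both cases $\gamma$ is trivial. ∎

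### 2.2 Contours

Let $N(e)$ consist of $e$ and the edges adjacent to it, and let $D$ be an upper bound on $|N(e)|$. An edge $e$ is *$b$-correct* if $\omega\equiv b$ on $N(e)$. It is *incorrect* if it is neither $0$-correct nor $1$-correct. A *contour* $\Gamma$ is a component $S=S(\Gamma)$ of the set of incorrect edges, together with the restriction of $\omega$ to $S$. At most $(2\mathrm eD)^k$ contours with $|S|=k$ contain a given edge.

The next lemma is an instance of Timár's boundary connectivity argument [22].

**Lemma 2.2.** *If $S\subset E$ is connected and $A$ is a component of $E\setminus S$, then $\partial A$ is connected.*

*Proof.* Every cycle of the adjacency graph on $E$ is a sum of triangles modulo two. Indeed, modulo triangles it can be replaced by a cycle of the medial graph, and the faces of the medial graph are bounded by cliques.

Suppose that $\partial A$ splits into nonempty sets $A_1,A_2$ with no adjacency between them. A triangle contains either zero or two links between $A_1$ and $S$, so every cycle contains an even number of such links. But there is a cycle that passes from $S$ to $A_1$, runs within $A$ to $A_2$, and returns to $S$. It contains exactly one. ∎

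For a contour $\Gamma$ and a component $A$ of $E\setminus S$, the edges of $\partial A$ are correct. By the lemma they all have the same state, which we call the *label* of $A$.

Exactly one component is infinite, and its label is the *type* of $\Gamma$. The finite components form the *interior* of $\Gamma$, and the *hull* is the union of $S$ and the interior. The hull has Euclidean diameter at most $C|S|$. To see this, note that an edge well outside a disc containing $S$ is joined to infinity by the sides of the tiles along an outward ray.

Extending $\omega|_S$ by the labels gives a configuration $\omega_\Gamma$ whose only contour is $\Gamma$.

All four corners of a correct edge lie on trivial loops. The edges of a nontrivial loop are therefore incorrect, and being connected they lie in a single contour. Put
$$M(\Gamma)=\sum_{\gamma}\,(m(\gamma)-1),$$
the sum being over the nontrivial loops in $\Gamma$. It depends on $\Gamma$ alone.

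**Lemma 2.3 (Peierls estimate).** *With $\kappa=w_0/(2D)$, every contour satisfies $M(\Gamma)\ge\kappa|S(\Gamma)|$.*

*Proof.* Let $e\in S$. The set $N(e)$ is connected through corners and $\omega$ is not constant on it. So some corner has its two edges in $N(e)$ and in different states. The loop through this corner is nontrivial and belongs to $\Gamma$. A given corner arises in this way from at most $D$ edges $e$, whence $|S|\le D\sum_\gamma|\gamma|$. By Lemma 2.1,
$$m(\gamma)-1\ \ge\ \tfrac12m(\gamma)\ \ge\ \tfrac12w_0|\gamma|.$$
Summing over $\gamma$ gives the claim. ∎

## 3 Fluctuations in a Penrose tiling

Let $\varphi=(1+\sqrt5)/2$. Cutting each thick rhombus along its long diagonal, and each thin one along its short diagonal, gives a tiling by marked Robinson triangles of two kinds, large and small. We use two classical properties.

**Hierarchy** [9, §10.3]. For each $k\ge0$ the triangles are grouped into *$k$-supertiles*. These are congruent to the two marked triangles dilated by $\varphi^k$, and they form a dilated Penrose tiling. A large $(k+1)$-supertile consists of two large $k$-supertiles and a small one. A small $(k+1)$-supertile consists of one of each.

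**Forcing of the border** [11], [1, §10.4]. There is an integer $N_0$ such that a marked $(k+N_0)$-supertile determines all the $k$-supertiles that touch it.

The second property is usually stated for translations. It holds for all congruences, since the image of a Penrose tiling under a congruence is again a Penrose tiling.

Bounding discrepancies by a decomposition into supertiles is a familiar method [21]. The simplification that comes from identifying rotated patches is known from the cohomology of tiling spaces [19]. What we need in addition is a bound for all local functions, with polynomial dependence on their range.

*Proof of Proposition 1.4.* Let $f$ be $r$-local. Each edge of $G$ is a side of two triangles, and each triangle has two sides in $E$. Assign to a triangle the average of $f$ over these two sides. For a supertile $T$, let $f[T]$ be the sum of these values and $|T|$ the number of triangles.

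The $k$-supertiles that touch a given $(k+N_0)$-supertile cover a neighborhood of it of width $c\varphi^k$. So there is an integer $K$ with $\varphi^K\le Cr$ such that, for $k\ge K$, the value $f[T]$ on a $k$-supertile depends only on whether $T$ is large or small. Let $u_k\in\mathbb R^2$ list these two values, and let $\nu_k$ list the two values of $|T|$. Then, for $k\ge K$,
$$u_{k+1}=\mathsf Mu_k,\qquad \nu_{k+1}=\mathsf M\nu_k,\qquad \mathsf M=\begin{pmatrix}2&1\\1&1\end{pmatrix}.$$
The symmetric matrix $\mathsf M$ has eigenvalues $\varphi^{2}$ and $\varphi^{-2}$, the first with eigenvector $y=(\varphi,1)$. Define
$$\bar f=\frac{y\cdot u_K}{y\cdot\nu_K}.$$
This number is the same for all Penrose tilings, and $|\bar f|\le\|f\|_\infty$. The vector $u_K-\bar f\nu_K$ is orthogonal to $y$, so $\mathsf M$ multiplies it by $\varphi^{-2}$.

Let $d_k$ be the maximum of $\big|f[T]-\bar f|T|\big|$ over $k$-supertiles. We have shown that $d_k=\varphi^{-2(k-K)}d_K$ for $k\ge K$. For $k\le K$ we use the trivial bound $d_k\le C\varphi^{2k}\|f\|_\infty$. Together these give
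$$\sum_{k\ge0}d_k\le C r^2\|f\|_\infty .\tag{3.1}$$

Now let $\Lambda\subset E$ be finite, and let $\widetilde\Lambda$ be the set of triangles both of whose unit sides are in $\Lambda$. An edge of $\Lambda$ that borders a triangle outside $\widetilde\Lambda$ lies in $\partial\Lambda$. So replacing the sum of $f-\bar f$ over $\Lambda$ by the corresponding sum over $\widetilde\Lambda$ changes it by at most $2\|f\|_\infty|\partial\Lambda|$.

Partition $\widetilde\Lambda$ into maximal supertiles. The parent of a maximal supertile contains two triangles with a common side, one in $\widetilde\Lambda$ and one not. The first of these has a side in $\partial\Lambda$. At most $2|\partial\Lambda|$ triangles have such a side, and a parent has at most three children. Hence there are at most $6|\partial\Lambda|$ maximal supertiles of each level. Summing their discrepancies with (3.1) proves (1.3) with $a=2$. ∎

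## 4 The coexistence point

From here on the tiling is balanced. We use Zahradník's method of truncated weights [25]; see also [7, Ch. 7]. The bound (1.3) takes the place of translation invariance. Throughout this section
$$|t|\le1,\qquad \tau=\kappa\log n-2,$$
and $q$, hence $\tau$, is large.

### 4.1 Two polymer gases

Call a finite set $\Lambda\subset E$ *full* if its complement is connected. Interior components of contours are full. For full $\Lambda$, let $Z^b(\Lambda)$ be the sum of (2.1) over the configurations in which every edge $e$ with $\operatorname{dist}(e,\Lambda^c)\le1$ is $b$-correct. The corresponding probability measure is $\phi^b_{\Lambda^\circ}$, where $\Lambda^\circ=\{e:\operatorname{dist}(e,\Lambda^c)\ge3\}$.

A contour of a configuration is *external* if it is not in the interior of another one. The external contours have type $b$, their hulls are pairwise non-adjacent, and every edge outside these hulls is $b$-correct. Given the external contours, the sum over an interior component $A$ with label $b'$ contributes the factor $Z^{b'}(A)$.

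For a contour of type $b$, define
$$K(\Gamma)=e^{t(|\omega_\Gamma\cap S|-b|S|)}\;n^{-M(\Gamma)}\prod_{A}\frac{Z^{1-b}(A)}{Z^{b}(A)},\tag{4.1}$$
where $A$ runs over its interior components with label $1-b$. Write each factor $Z^{1-b}(A)$ as $Z^b(A)$ times the ratio in (4.1), and repeat the decomposition inside each interior component. This gives the usual identity
$$Z^b(\Lambda)=e^{tb|\Lambda|}\sum_{\mathcal G}\ \prod_{\Gamma\in\mathcal G}K(\Gamma).\tag{4.2}$$
Here $\mathcal G$ runs over families of contours of type $b$ whose supports are at distance at least two from each other and from $\Lambda^c$. The external contours have the same law in this polymer gas as under $\phi^b_{\Lambda^\circ}$. In particular,
$$\phi^b_{\Lambda^\circ}[\Gamma\text{ is an external contour}]\le K(\Gamma).\tag{4.3}$$

Let $\widehat Z^b(\Lambda)$ be the right side of (4.2) with $K$ replaced by the truncated weight
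$$\widehat K(\Gamma)=\min\{K(\Gamma),\,e^{-\tau|S|}\}.$$

**Proposition 4.1.** *There are continuous functions $g_0,g_1$ on $[-1,1]$, with $|g_b(t)-tb|\le2e^{-\tau/2}$, such that for every full $\Lambda$*
$$\big|\log\widehat Z^b(\Lambda)-g_b(t)|\Lambda|\big|\le\frac{|\partial\Lambda|}{2D}.\tag{4.4}$$

*Proof.* Call two supports incompatible if their distance is at most one. For every finite $S\subset E$ and large $\tau$,
$$\sum_{\Gamma'\text{ incompatible with }S}\widehat K(\Gamma')\,e^{(1+\tau/2)|S(\Gamma')|}\ \le\ D|S|\sum_{k\ge1}\big(2\mathrm eD\,e^{1-\tau/2}\big)^k\ \le\ |S| .$$
This is the Kotecký–Preiss condition [13], and we may include single edges as polymers of weight zero. Group the clusters of the resulting expansion according to the union $Y$ of their supports, which is a connected set. We obtain
$$\log\widehat Z^b(\Lambda)=tb|\Lambda|+\sum_{Y:\ \operatorname{dist}(Y,\Lambda^c)\ge2}\Phi^b(Y),\qquad \sum_{Y\ni e}|\Phi^b(Y)|\,e^{\tau|Y|/2}\le1 .\tag{4.5}$$
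Explicitly,
$$\Phi^b(Y)=\sum_{Y'\subset Y}(-1)^{|Y\setminus Y'|}\log\Xi^b(Y'),\tag{4.6}$$
where $\Xi^b(Y')$ is the truncated polymer partition function of the type-$b$ contours supported in $Y'$. Define
$$\psi^b_k(e)=\frac1k\sum_{Y\ni e,\ |Y|=k}\Phi^b(Y).$$
By (4.5), $\|\psi_k^b\|_\infty\le e^{-\tau k/2}$.

The weight (4.1) is determined by the contour and by the tiles near its hull, and it is unchanged by congruences. The hull has diameter at most $C|S|$. Hence (4.6) shows that $\psi^b_k$ is $Ck$-local. It takes finitely many values, one for each congruence class of patches, and each is continuous in $t$. Consequently
$$g_b(t)=tb+\sum_{k\ge1}\overline{\psi^b_k}$$
is continuous and within $2e^{-\tau/2}$ of $tb$.

Compare the sum in (4.5) with $\sum_{e\in\Lambda}\sum_k\psi^b_k(e)$. They differ only through sets $Y$ that meet $\partial\Lambda$, hence by at most $e^{-\tau/2}|\partial\Lambda|$. Applying (1.3) to each $\psi^b_k$, we bound the left side of (4.4) by
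$$\Big(e^{-\tau/2}+C\sum_{k\ge1}k^ae^{-\tau k/2}\Big)|\partial\Lambda| .$$
For large $\tau$ this is at most $|\partial\Lambda|/(2D)$. ∎

### 4.2 Removing the truncation

The function $g_1-g_0$ is continuous and changes sign on $[-1,1]$. Let $t_c$ be its least zero, and let $p_c$ be the corresponding value of $p$. It depends on the tiling only through the means of local functions.

**Proposition 4.2.** *At $t=t_c$, every contour of either type satisfies $K(\Gamma)\le e^{-\tau|S|}$. Moreover, the product of ratios in (4.1) is at most $e^{|S|}$.*

*Proof.* We use induction on the size of the interior. Let $A$ be an interior component of $\Gamma$. Every contour that contributes to (4.2) in $A$ has a smaller interior than $\Gamma$. By the induction hypothesis, $Z^{b'}(A)=\widehat Z^{b'}(A)$ for both values of $b'$.

Since $g_0(t_c)=g_1(t_c)$, the bound (4.4) gives
$$\frac{Z^{1-b}(A)}{Z^b(A)}\le e^{|\partial A|/D}.$$
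Each edge of $\partial A$ is adjacent to $S$, so $\sum_A|\partial A|\le D|S|$. The product of ratios is therefore at most $e^{|S|}$, a bound which also holds when the product is empty. By Lemma 2.3,
$$K(\Gamma)\le e^{2|S|}n^{-\kappa|S|}=e^{-\tau|S|}.\qquad∎$$

*Proof of Theorem 1.3, assertion 1.* Take $t=t_c$ and a full set $\Lambda$. Fix a point $z$ of the plane and $k\ge1$. By (4.3) and Proposition 4.2, the $\phi^b_{\Lambda^\circ}$-probability that some external contour with $|S|\ge k$ lies within Euclidean distance $C|S|$ of $z$ is at most
$$\sum_{j\ge k}Cj^2\,(2\mathrm eD)^je^{-\tau j}\ \le\ e^{-\tau k/2}.\tag{4.7}$$

Any connected set of edges in the state $1-b$ lies in the hull of a single external contour. This applies to an open path when $b=0$, and to the closed edges crossed by a dual path or circuit when $b=1$.

For $b=0$, an open path from $x$ to distance $R$ thus requires a contour with $|S|\ge R/C$ within distance $C|S|$ of $x$. For $b=1$, a vertex that is not connected to infinity is surrounded by a dual circuit, so it also lies within distance $C|S|$ of an external contour. The same holds for any edge in the state $1-b$.

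Since $\tau\ge c\log q$, all four bounds follow from (4.7) on letting $\Lambda$ increase to $E$ through full sets. ∎

A hull contains at most $C|S|^2$ edges. So (4.7) also shows that, for large $q$ and $t=t_c$,
$$\sup_{e}\ \phi^b\big[\text{size of the connected set of edges in state }1-b\text{ containing }e\big]\ \le\ \frac1{2D},\tag{4.8}$$
where the size is zero if $e$ is in state $b$.

## 5 Uniqueness and location of the transition

### 5.1 Away from the coexistence point

The next argument does not use ergodic averages. This is why the conclusion holds for every Penrose tiling, rather than for almost every one.

Let $H$ be either $G$ or its dual $G^*$, drawn with vertices at the centers of the tiles. In both graphs the edges have length at most one and the degrees are at most $D$. We display the parameter $t$ as a subscript.

**Lemma 5.1.** *Let $\mathcal K(e)$ be the set of open edges in the cluster of an edge $e$ of $H$, taken to be empty if $e$ is closed. Suppose that $\phi^0_{t_0}[|\mathcal K(e)|]\le1/(2D)$ for all $e$. Then, for $t<t_0$, the measure $\phi^1_t$ almost surely has no infinite cluster.*

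*Proof.* Put $\delta=t_0-t$. Let $B_R$ be the set of vertices within Euclidean distance $R$ of the origin, and $\Lambda$ the set of edges with both ends in $B_R$. Let $\Sigma$ be the set of vertices of $B_R$ with a neighbor outside it, so that $|\Sigma|\le CR$. Write $\phi^{\mathrm w}_t$ and $Z^{\mathrm w}_t$ for the measure and partition function on $\Lambda$ with all of $\Sigma$ wired together. Write $Z^{\mathrm f}_t(\Lambda')$ for the free partition function on an edge set $\Lambda'$. Let $W$ be the set of open edges connected to $\Sigma$.

*Step 1: the expected size of $W$ is $O(R)$.* For a possible value $A$ of $W$, let $\Lambda_A$ consist of the edges of $\Lambda$ that touch neither $\Sigma$ nor $A$. Then
$$|\Lambda\setminus\Lambda_A|\le D(|A|+|\Sigma|).$$
Given $W=A$, the configuration on $\Lambda_A$ has the free law. Define
$$L(\Lambda')=\log\frac{Z^{\mathrm f}_{t_0}(\Lambda')}{Z^{\mathrm f}_t(\Lambda')}=\int_t^{t_0}\phi^0_{\Lambda',s}[|\omega|]\,ds .$$
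Since $Z^{\mathrm w}\le Z^{\mathrm f}(\Lambda)\le q^{|\Sigma|}Z^{\mathrm w}$, we have
$$\phi^{\mathrm w}_t[W=A]\ \le\ \phi^{\mathrm w}_{t_0}[W=A]\;q^{|\Sigma|}\,e^{-\delta|A|+L(\Lambda)-L(\Lambda_A)} .\tag{5.1}$$

Under $\phi^0_{\Lambda,s}$, condition on the sets $\mathcal K(e)$ for $e\in\Lambda\setminus\Lambda_A$. The undetermined edges form a subset of $\Lambda_A$ and carry the free measure, which is dominated by $\phi^0_{\Lambda_A,s}$. For $s\le t_0$, the hypothesis and monotonicity therefore give
$$\phi^0_{\Lambda,s}[|\omega|]-\phi^0_{\Lambda_A,s}[|\omega|]\ \le\ \frac{|\Lambda\setminus\Lambda_A|}{2D}\ \le\ \frac{|A|+|\Sigma|}2 .$$
Insert this in (5.1) and sum over $A$ to get
$$\phi^{\mathrm w}_t\big[e^{\delta|W|/2}\big]\le\big(qe^{\delta/2}\big)^{|\Sigma|}.$$
By Jensen's inequality, $\phi^{\mathrm w}_t[|W|]\le C'R$, with $C'$ independent of $R$.

*Step 2: the boundary cluster is stopped with positive probability.* Let $r_j=R-2j$ for $1\le j\le R/4$. Let $Y_j$ be the set of vertices of $B_{r_j}$ that are joined to $\Sigma$ by an open path each of whose edges has an end outside $B_{r_j}$. These sets lie in disjoint annuli, and $\sum_j|Y_j|\le|W|$. By Step 1 there is a constant $J$, independent of large $R$, such that with probability at least $1/2$ some $Y_j$ has at most $J$ elements.

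The event that $j$ is the first such index is determined by the edges with an end outside $B_{r_j}$. Given these edges, all remaining edges that touch $Y_j$ are closed with probability at least $(1-p)^{DJ}$. In that case no open path joins $\Sigma$ to $B_{R/3}$. Call this last event $\mathcal N_R$. We have shown that
$$\phi^{\mathrm w}_t[\mathcal N_R]\ \ge\ \tfrac12(1-p)^{DJ}.$$

*Step 3: iteration.* The event $\mathcal N_R$ is decreasing, and depends only on edges of $\Lambda$ with an end outside $B_{R/3}$. Under $\phi^1_t$, the conditional law on $\Lambda$ given the other edges is dominated by $\phi^{\mathrm w}_t$. Examining the scales $R=4^k$ from the outside inwards, we find that almost surely infinitely many of the events $\mathcal N_{4^k}$ occur. This excludes an infinite cluster. ∎

*Proof of Theorem 1.3, assertion 2.* By (4.8) with $b=0$, Lemma 5.1 applies to $G$ with $t_0=t_c$. So for $t<t_c$ the wired measure has no infinite cluster. Then any fixed finite set is, with probability tending to one, disconnected from the boundary of a large disc. Conditioning on the cluster of that boundary leaves a free measure, and hence $\phi^1_t=\phi^0_t$.

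Duality exchanges free and wired boundary conditions and sends $t$ to $-t$. By (4.8) with $b=1$, the lemma applies to $G^*$ with $t_0=-t_c$. This gives $\phi^0_t=\phi^1_t$ for $t>t_c$. That measure dominates $\phi^1_{t_c}$, so it has an infinite cluster with positive probability, and hence almost surely by tail triviality. ∎

### 5.2 The first correction to the transition point

*Proof of Theorem 1.3, assertion 3.* Work at $t=t_c$, where $\widehat K=K$. Since $\tau=\kappa\log n-2$, there is a fixed $k_0$ for which $\sum_{k>k_0}\|\psi^b_k\|_\infty=O(n^{-2})$.

For $|S|\le k_0$, Proposition 4.2 gives $K(\Gamma)=O(n^{-M(\Gamma)})$. By Lemmas 2.1 and 2.3, $M(\Gamma)$ is a positive integer. Expanding the logarithms in (4.6), we get for $|Y|\le k_0$
$$\Phi^b(Y)=\sum_{\substack{\Gamma\text{ of type }b\\ S(\Gamma)=Y,\ M(\Gamma)=1}}K(\Gamma)+O(n^{-2}).\tag{5.2}$$

If $M(\Gamma)=1$, then $\omega_\Gamma$ has a single nontrivial loop, and this loop has $m=2$. By (2.3) there are two cases.

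- The loop has $P=2$ and surrounds an isolated open edge.
- The loop has $P=6$ and runs inside a 6-cycle. By (2.2) the cycle encloses two or three tiles, and by Euler's formula it then encloses no vertex or one vertex, respectively. So it surrounds either one closed edge, or the three closed edges at a vertex of degree three.

Reversing the states of these edges leaves only trivial loops, and hence a constant configuration. The contours with $M=1$ are therefore exactly the following, none of which has an interior component of the opposite label.

| Type | Defect | Weight $K$ | Number per edge |
|---|---|---|---|
| $0$ | one open edge | $e^{t}/n$ | $1$ |
| $1$ | one closed edge | $e^{-t}/n$ | $1$ |
| $1$ | an isolated vertex of degree three | $e^{-3t}/n$ | $\rho$ |

Averaging (5.2) over large discs gives
$$0=g_1(t_c)-g_0(t_c)=t_c+\frac{e^{-t_c}+\rho\,e^{-3t_c}-e^{t_c}}n+O(n^{-2}).$$
First this shows $t_c=O(n^{-1})$, and then $t_c=-\rho/n+O(n^{-2})$. Hence $ne^{t_c}=n-\rho+O(n^{-1})$, which is (1.2). ∎

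## Postscript: the role of rotations

The aperiodicity of the graph acts on the difference between the two phases as an inhomogeneous field. Its largest part comes from the vertex degrees and is of order $\log q$. It is removed exactly in (2.1), because the angles sum to $2\pi$ both around a vertex and around a tile. The remainder is small, but it is a sum over patterns of all sizes, and smallness alone would not protect the transition.

What protects it is that a model with equal couplings cannot distinguish a pattern from a rotated or reflected copy. This is why Section 3 involves a $2\times2$ matrix whose second eigenvalue is less than one. With translations alone there would be forty kinds of triangles, and the contraction would be lost. Whether coexistence survives for couplings that depend on the orientation of the local pattern is not decided by our argument.

## References

1. J. E. Anderson, I. F. Putnam. Topological invariants for substitution tilings and their associated $C^*$-algebras. *Ergodic Theory Dynam. Systems* 18 (1998), 509–537.
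2. M. Aizenman, J. Wehr. Rounding effects of quenched randomness on first-order phase transitions. *Comm. Math. Phys.* 130 (1990), 489–528.
3. R. J. Baxter, S. B. Kelland, F. Y. Wu. Equivalence of the Potts model or Whitney polynomial with an ice-type model. *J. Phys. A* 9 (1976), 397–406.
4. P. E. Berche, C. Chatelain, B. Berche. Aperiodicity-induced second-order phase transition in the 8-state Potts model. *Phys. Rev. Lett.* 80 (1998), 297.
5. H. Duminil-Copin, M. Gagnebin, M. Harel, I. Manolescu, V. Tassion. Discontinuity of the phase transition for the planar random-cluster and Potts models with $q>4$. *Ann. Sci. Éc. Norm. Supér.* 54 (2021), 1363–1413.
6. H. Duminil-Copin, J.-H. Li, I. Manolescu. Universality for the random-cluster model on isoradial graphs. *Electron. J. Probab.* 23 (2018).
7. S. Friedli, Y. Velenik. *Statistical Mechanics of Lattice Systems*. Cambridge University Press, 2017.
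8. G. Grimmett. *The Random-Cluster Model*. Springer, 2006.
9. B. Grünbaum, G. C. Shephard. *Tilings and Patterns*. Freeman, 1987.
10. C. L. Henley. Sphere packings and local environments in Penrose tilings. *Phys. Rev. B* 34 (1986), 797.
11. J. Kellendonk. Noncommutative geometry of tilings and gap labelling. *Rev. Math. Phys.* 7 (1995), 1133–1180.
12. R. Kenyon, J.-M. Schlenker. Rhombic embeddings of planar quad-graphs. *Trans. Amer. Math. Soc.* 357 (2005), 3443–3458.
13. R. Kotecký, D. Preiss. Cluster expansion for abstract polymer models. *Comm. Math. Phys.* 103 (1986), 491–498.
14. R. Kotecký, S. Shlosman. First-order phase transitions in large entropy lattice models. *Comm. Math. Phys.* 83 (1982), 493–515.
15. F. Koukiou, D. Petritis, M. Zahradník. Extension of the Pirogov–Sinai theory to a class of quasiperiodic interactions. *Comm. Math. Phys.* 118 (1988), 365–383.
16. L. Laanait, A. Messager, S. Miracle-Solé, J. Ruiz, S. Shlosman. Interfaces in the Potts model I. *Comm. Math. Phys.* 140 (1991), 81–91.
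17. J. M. Luck. A classification of critical phenomena on quasi-crystals and other aperiodic structures. *Europhys. Lett.* 24 (1993), 359–364.
18. A. Mazel, I. Stuhl, Y. Suhov. A nearest-neighbor hard-core model on a Penrose graph. arXiv:2604.21086.
19. N. Ormes, C. Radin, L. Sadun. A homeomorphism invariant for substitution tiling spaces. *Geom. Dedicata* 90 (2002), 153–182.
20. G. Ray, Y. Spinka. A short proof of the discontinuity of phase transition in the planar random-cluster model with $q>4$. *Comm. Math. Phys.* 378 (2020), 1977–1988.
21. Y. Solomon. Substitution tilings and separated nets with similarities to the integer lattice. *Israel J. Math.* 181 (2011), 445–460.
22. Á. Timár. Boundary-connectivity via graph theory. *Proc. Amer. Math. Soc.* 141 (2013), 475–480.
23. L. Turban, F. Iglói. Surface-induced disorder and aperiodic perturbations at first-order transitions. arXiv:cond-mat/0110399.
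24. W. G. Wilson, C. A. Vause. *Phys. Lett. A* 126 (1988), 471; *Phys. Rev. B* 39 (1989), 4651.
25. M. Zahradník. An alternate version of Pirogov–Sinai theory. *Comm. Math. Phys.* 93 (1984), 559–581.
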